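\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}

\newcommand{\bA}{\mathfrak{A}}
\newcommand{\bB}{\mathfrak{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ceq}{\coloneqq}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\mi}{mi}

\title[A Direct Proof for Combinations of Qualitative CSPs]{A Direct Proof of the Dichotomy for Combinations of Qualitative Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

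\begin{abstract}
The method of Nelson and Oppen combines polynomial-time algorithms for the constraint satisfaction problems of two convex theories with disjoint signatures. Bodirsky and Greiner proved that, for a large class of $\omega$-categorical theories, the combined problem is NP-hard as soon as one of the two theories is not convex. Their proof relies on the universal-algebraic theory of polymorphisms. We give a short proof by an explicit reduction from 3-SAT, in which the NP-hardness of 3-SAT is the only result that is quoted. The reduction also works under weaker assumptions: in place of 2-set-transitivity, it needs only that the non-convex structure is transitive.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Bulatov and Zhuk~\cite{Bul17,Zhu17}, every constraint satisfaction problem over a finite domain is in P or NP-complete. Over infinite domains such dichotomies are known only for special classes of problems. One of these classes arises from the combination of decision procedures and was treated by Bodirsky and Greiner~\cite{BG20}. The purpose of this article is to give an elementary proof of their dichotomy.

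For a structure $\bB$ with finite relational signature, the input of $\Csp(\bB)$ is a finite set of atomic formulas (equalities are allowed), and the task is to decide whether they have a common solution in $\bB$. Given two structures $\bB_1$ and $\bB_2$ with disjoint signatures, we are interested in instances that mix constraints for $\bB_1$ with constraints for $\bB_2$.

\subsection{Qualitative CSPs}
A countably infinite structure is \emph{$\omega$-categorical} if every countable model of its first-order theory is isomorphic to it. Many formalisms of qualitative temporal and spatial reasoning are CSPs of such structures~\cite{BJ17}. In this setting, mixed instances are interpreted in the following structure. We call a tuple \emph{injective} if it has no repeated entry.

\begin{definition}[\cite{BG20}]\label{def:comb}
Let $\bB_1,\bB_2$ be countably infinite $\omega$-categorical structures with disjoint relational signatures $\tau_1,\tau_2$. A countable model $\bB$ of $\Th(\bB_1)\cup\Th(\bB_2)$, with reducts $\bB^{\tau_1}$ and $\bB^{\tau_2}$, is a \emph{free combination} of $\bB_1$ and $\bB_2$ if
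\begin{equation}\label{eq:free}
\Aut(\bB^{\tau_1})\bar a\cap\Aut(\bB^{\tau_2})\bar b\neq\emptyset
\end{equation}
for all injective tuples $\bar a,\bar b$ of the same length. It is the \emph{generic combination} if moreover $\Aut(\bB^{\tau_1})\bar a\cap\Aut(\bB^{\tau_2})\bar a=\Aut(\bB)\bar a$ for all injective $\bar a$.
\end{definition}

We will use only~\eqref{eq:free}. Since $\bB^{\tau_i}$ is isomorphic to $\bB_i$, we identify the two.

\subsection{The Nelson-Oppen Criterion}
The theory $\Th(\bA)$ of a structure $\bA$ is \emph{convex} if the following holds for every finite set $S$ of atomic formulas and all disequalities $x_1\neq y_1,\dots,x_m\neq y_m$, where $m\geq1$: if $S$ is satisfiable in $\bA$ together with each single disequality, then it is satisfiable together with all of them.

The procedure of Nelson and Oppen~\cite{NO79,Opp80} solves the combined CSP in polynomial time if both theories are convex, both signatures have a symbol for $\neq$, and both CSPs are in P. Without convexity, the combined problem is often NP-hard. General results of this kind are due to Schulz~\cite{Sch00} and to Bodirsky and Greiner~\cite{BG20}. Later, Bodirsky, Greiner, and Rydval~\cite{BGR22} classified all combinations of temporal CSPs.

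The hardness proof in~\cite{BG20} is indirect. It translates convexity into the existence of a binary injective polymorphism~\cite{Bod12}. If all polymorphisms of the combination are essentially unary, then hardness follows from the preservation theorem of Bodirsky and Ne\v{s}et\v{r}il~\cite{BN06} and the classification of equality constraint languages~\cite{BK08}. Otherwise, K\'ara's lemma and the orbital extension property provide a binary essential polymorphism, and a case analysis of its behaviour on orbits yields convexity. We are not aware of any other proof. For one concrete combination, \cite[Example~4.5]{BG20} challenges the reader to prove hardness without the theorem. We ask this in general.

\medskip
{\bf Question.} Can a failure of convexity be turned directly into a reduction from 3-SAT?

\subsection{Results}
We need some terminology. A structure $\bA$ is \emph{transitive} if $\Aut(\bA)$ acts transitively on its elements, and \emph{2-set-transitive} if $\Aut(\bA)$ acts transitively on its two-element subsets. It has \emph{no algebraicity} if every subset of its domain that is first-order definable with parameters from a finite set $F$ is infinite or contained in $F$. A \emph{pp-formula} is built from atomic formulas by conjunction and existential quantification.

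A \emph{left tuple} is a tuple of the form $(a,a,b,c)$ and a \emph{right tuple} is a tuple of the form $(b,c,a,a)$, where in both cases $a,b,c$ are pairwise distinct. In these terms, Definitions~1.2 and~1.3 of~\cite{BG20} read as follows.

\begin{definition}\label{def:J}
A structure \emph{can prevent crosses} if there is a pp-formula $\phi(x,y,u,v)$ which, in this structure, implies $x\neq y\vee u\neq v$ and is satisfied by some left tuple and by some right tuple. Such a $\phi$ is a \emph{cross prevention formula}.

A countably infinite $\omega$-categorical relational structure has \emph{Property~$J$} if it has a symbol for $\neq$, is 2-set-transitive, can prevent crosses, and has no algebraicity.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.4]{BG20}}]\label{thm:main}
Let $\bB_1$ and $\bB_2$ be structures with Property~$J$ and disjoint finite relational signatures whose CSPs are in P, and let $\bB$ be their generic combination.
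\begin{itemize}
\item If $\Th(\bB_1)$ or $\Th(\bB_2)$ is not convex, then $\Csp(\bB)$ is NP-hard.
\item If $\Th(\bB_1)$ and $\Th(\bB_2)$ are both convex, then $\Csp(\bB)$ is in P.
\end{itemize}
\end{theorem}

The first item is a consequence of the following stronger statement, whose proof answers the question above.

\begin{proposition}\label{prop:hard}
Let $\bB$ be a free combination of countably infinite $\omega$-categorical structures $\bB_1$ and $\bB_2$ with disjoint finite relational signatures, and suppose that
\begin{itemize}
\item $\bB_1$ and $\bB_2$ have no algebraicity,
\item $\bB_1$ can prevent crosses, and
\item $\bB_2$ is transitive, has a symbol for $\neq$, and $\Th(\bB_2)$ is not convex.
\end{itemize}
Then $\Csp(\bB)$ is NP-hard.
\end{proposition}

The idea is to represent each occurrence of a literal by a pair of variables, and to read equality of the two as `true'. Cross prevention says that two occurrences are not both true. Non-convexity gives a formula saying that one of two pairs is equal, and three copies of this formula along a path express a clause. To satisfy the resulting instance, we only have to get the equalities right within each single constraint, because all other unwanted equalities can be removed in a structure without algebraicity.

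\subsection{Outline of the article}
Section~\ref{sect:comb} contains two lemmata for constructing solutions. Proposition~\ref{prop:hard} and Theorem~\ref{thm:main} are proved in Section~\ref{sect:nec}. In Section~\ref{sect:examples} we spell out the reduction for the example from~\cite{BG20}, and we show that transitivity cannot be omitted from Proposition~\ref{prop:hard} unless P${}={}$NP.

\section{Solutions in Generic Combinations}\label{sect:comb}

In this section $V$ is a finite set of variables that contains the free variables of all formulas under consideration. A \emph{solution} of a formula is a satisfying assignment $h$ defined on $V$. Its \emph{kernel} is the equivalence relation $\ker h\ceq\{(v,w)\in V^2\mid h(v)=h(w)\}$.

The first lemma is the usual principle behind the Nelson-Oppen method (compare~\cite{TH96}).

\begin{lemma}\label{lem:glue}
Let $\bB$ be a free combination of $\bB_1$ and $\bB_2$. For $i\in\{1,2\}$, let $\Phi_i$ be a $\tau_i$-formula with a solution $h_i$ in $\bB_i$. If $\ker h_1=\ker h_2$, then $\Phi_1\wedge\Phi_2$ has a solution in $\bB$.
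\end{lemma}

\begin{proof}
Let $\bar v$ list one variable from each class of the common kernel. The tuples $h_1(\bar v)$ and $h_2(\bar v)$ are injective, so by~\eqref{eq:free} there are $\alpha_i\in\Aut(\bB_i)$ with $\alpha_1(h_1(\bar v))=\alpha_2(h_2(\bar v))$. Then $\alpha_1\circ h_1=\alpha_2\circ h_2$, and this map satisfies both formulas.
\end{proof}

The second lemma produces solutions with a prescribed kernel. It is a version of a familiar argument for making homomorphisms into structures without algebraicity injective (see~\cite{Bod21} for background).

Let $\Phi$ be a conjunction of first-order formulas $\phi_1,\dots,\phi_m$, and let $E$ be an equivalence relation on $V$. We say that a solution $h$ of $\Phi$ \emph{fits} $E$ if $E\subseteq\ker h$ and, for each $k\leq m$, the relations $E$ and $\ker h$ agree on the free variables of $\phi_k$.

\begin{lemma}\label{lem:split}
Let $\bA$ be an infinite structure without algebraicity. If $\Phi$ has a solution in $\bA$ that fits $E$, then it has a solution in $\bA$ with kernel $E$.
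\end{lemma}

\begin{proof}
Among the solutions that fit $E$, let $h$ have an image of maximal size. Suppose that $h(v)=h(w)$ for some $(v,w)\notin E$, and let $K$ be the $E$-class of $v$.

Take the conjunction of those $\phi_k$ that have a free variable in $K$. In it, replace all variables from $K$ by one new variable, and replace every other free variable $z$ by the parameter $h(z)$. The resulting formula is satisfied by $h(v)$. Since $h$ fits $E$, none of its parameters equals $h(v)$. As $\bA$ has no algebraicity, the formula is therefore satisfied by infinitely many elements, and in particular by some $c\notin h(V)$.

Change the value of $h$ on $K$ to $c$. This gives a solution of $\Phi$ whose kernel lies between $E$ and $\ker h$, so it fits $E$. It still takes the value $h(v)$ at $w$, so its image is larger than that of $h$, a contradiction.
\end{proof}

\section{A Direct Proof of the Necessity of Convexity}\label{sect:nec}

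We first show that a non-convex theory provides the counterpart of a cross prevention formula, with equalities in place of disequalities. The passage from many disequalities to two is standard (see~\cite[Lemma~6.1.3]{Bod12}). The auxiliary variables $z$ and $w$ below play the role of the auxiliary points in Case~2 of the proof of~\cite[Lemma~3.5]{BG20}.

\begin{lemma}\label{lem:or}
Let $\bA$ be a structure without algebraicity and with a symbol for $\neq$ such that $\Th(\bA)$ is not convex. Then there is a pp-formula $\psi(x,y,u,v)$ which, in $\bA$, implies $x=y\vee u=v$ and is satisfied by some left tuple and by some right tuple.
\end{lemma}

\begin{proof}
Let $S$ and $x_1\neq y_1,\dots,x_m\neq y_m$ violate convexity, with $m$ minimal. Then $m\geq2$, and $S$ is satisfiable together with any $m-1$ of these disequalities. Let $\chi(x,y,u,v)$ be the pp-formula which says that $(x,y,u,v)$ is the value of $(x_1,y_1,x_2,y_2)$ in some solution of $S\cup\{x_3\neq y_3,\dots,x_m\neq y_m\}$. Then $\chi$ implies $x=y\vee u=v$, and it is satisfied by tuples
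\[
(a,a,b,c)\text{ with }b\neq c\qquad\text{and}\qquad(d,e,f,f)\text{ with }d\neq e.
\]
Exchanging the last two arguments of $\chi$ if necessary, we may assume that $c\neq a$. Likewise, exchanging the first two, we may assume that $e\neq f$. Now $c\notin\{a,b\}$ and $e\notin\{d,f\}$. Since $\bA$ has no algebraicity, there are $c'\notin\{a,c\}$ and $e'\notin\{e,f\}$ such that $\chi(a,a,b,c')$ and $\chi(d,e',f,f)$ hold. Define
\[
\psi(x,y,u,v)\ceq\exists z,w\,\big(\chi(z,x,w,u)\wedge\chi(z,x,w,v)\wedge\chi(z,y,w,u)\wedge\chi(z,y,w,v)\big).
\]
If $\psi(x,y,u,v)$ holds and $x\neq y$, then one of $x,y$ differs from $z$, and hence $u=w=v$. The left tuple $(a,a,c,c')$ satisfies $\psi$ with $(z,w)=(a,b)$, and the right tuple $(e,e',f,f)$ satisfies $\psi$ with $(z,w)=(d,f)$.
\end{proof}

As in Karp's reduction from satisfiability to the clique problem~\cite{Kar72}, the instance below asks for a choice of occurrences of literals that meets every clause and contains no complementary pair.

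\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Fix a cross prevention formula $\phi$ of $\bB_1$, and a formula $\psi$ for $\bB_2$ as in Lemma~\ref{lem:or}. Consider an instance of 3-SAT with $n$ clauses of three literals each. A \emph{position} is a pair $p=(j,i)$ with $1\leq j\leq n$ and $1\leq i\leq 3$, and $\ell_p$ denotes the $i$-th literal of the $j$-th clause. Let $V$ consist of two variables $s_p,t_p$ for each position $p$ and four variables $z_{j,0},\dots,z_{j,3}$ for each clause $j$. Define
\begin{align*}
\Phi_1&\ceq\bigwedge_{(p,q)}\phi(s_p,t_p,s_q,t_q),\\
\Phi_2&\ceq\bigwedge_{(j,i)}\psi(z_{j,i-1},z_{j,i},s_{j,i},t_{j,i}),\\
\Phi&\ceq\Phi_1\wedge\Phi_2\wedge\bigwedge_{j}z_{j,0}\neq z_{j,3}.
\end{align*}
The first conjunction ranges over all pairs of positions such that $\ell_p$ is a propositional variable and $\ell_q$ is its negation, and the second ranges over all positions. Renaming the quantified variables apart and deleting the quantifiers turns $\Phi$ into an instance of $\Csp(\bB)$ in polynomial time. We claim that $\Phi$ has a solution in $\bB$ if and only if the 3-SAT instance is satisfiable.

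\smallskip
Suppose that $h$ is a solution of $\Phi$, and select the positions $p$ with $h(s_p)=h(t_p)$. For each $j$ we have $h(z_{j,0})\neq h(z_{j,3})$, so $h(z_{j,i-1})\neq h(z_{j,i})$ for some $i$, and then $\psi$ forces $(j,i)$ to be selected. By $\Phi_1$, no two selected positions carry complementary literals. Hence some truth assignment makes all selected literals true, and it satisfies every clause.

\smallskip
Conversely, fix a satisfying truth assignment, and call a position true or false according to the value of its literal. Let $E$ be the equivalence relation on $V$ generated by the pairs
\[
(s_p,t_p)\text{ for true }p\qquad\text{and}\qquad(z_{j,i-1},z_{j,i})\text{ for false }(j,i).
\]
Among the four variables of any conjunct of $\Phi_1$ or $\Phi_2$, the relation $E$ identifies either the first two or the last two, and nothing else. Moreover, $(z_{j,0},z_{j,3})\notin E$, because clause $j$ has a true position. We construct solutions $h_1$ of $\Phi_1$ and $h_2$ of $\Phi_2$ that fit $E$.
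\begin{itemize}
\item To each propositional variable $X$ assign a tuple that satisfies $\phi$ in $\bB_1$: a left tuple if $X$ is true, and a right tuple if $X$ is false. Let $h_1$ send $(s_p,t_p)$ to the first two entries of this tuple if $\ell_p=X$, and to the last two if $\ell_p=\neg X$. Let $h_1$ be constant on the variables $z_{j,i}$.
\item For each $j$, choose $h_2(z_{j,0})$ arbitrarily and go through $i=1,2,3$. Take a tuple that satisfies $\psi$ in $\bB_2$: a left tuple if $(j,i)$ is false, and a right tuple if $(j,i)$ is true. As $\bB_2$ is transitive, we may assume that its first entry is $h_2(z_{j,i-1})$. Let $h_2$ send $z_{j,i},s_{j,i},t_{j,i}$ to the other three entries.
\end{itemize}
Each $h_k$ identifies the generating pairs of $E$. It also sends the variables of every conjunct of $\Phi_k$ to a satisfying tuple with exactly the equalities prescribed by $E$. So $h_k$ is a solution of $\Phi_k$ that fits $E$.

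By Lemma~\ref{lem:split}, both $\Phi_1$ and $\Phi_2$ have solutions with kernel $E$. Such a solution of $\Phi_2$ also satisfies the $\tau_2$-formulas $z_{j,0}\neq z_{j,3}$. By Lemma~\ref{lem:glue}, $\Phi$ has a solution in $\bB$.
\end{proof}

We can now prove the theorem. The algorithm in the second part is that of Nelson and Oppen~\cite{NO79,Opp80}; we include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An infinite 2-set-transitive structure is transitive. Indeed, if an orbit $O$ were a proper subset of the domain, then $O$ or its complement would contain a two-element set, and no automorphism could map this set to one that meets both $O$ and its complement. So if one of the theories is not convex, then Proposition~\ref{prop:hard} applies, after exchanging $\bB_1$ and $\bB_2$ if necessary, and $\Csp(\bB)$ is NP-hard.

Suppose that both theories are convex. Given an instance of $\Csp(\bB)$, eliminate its equalities by identifying variables, and write it as $S_1\cup S_2$, where $S_i$ consists of $\tau_i$-formulas. As long as there are $i\in\{1,2\}$ and distinct variables $x,y$ such that $S_i\cup\{x\neq y\}$ is unsatisfiable in $\bB_i$, identify $x$ and $y$ in both sets. Each such step preserves satisfiability and unsatisfiability in $\bB$ and removes a variable. At the end, accept if and only if $S_1$ is satisfiable in $\bB_1$ and $S_2$ is satisfiable in $\bB_2$.

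This takes polynomially many calls to the algorithms for $\Csp(\bB_1)$ and $\Csp(\bB_2)$. Rejection is clearly correct. If we accept, then by convexity each $S_i$ has a solution that is injective on the set of all remaining variables, so $S_1\cup S_2$ has a solution in $\bB$ by Lemma~\ref{lem:glue}.
\end{proof}

\section{Examples}\label{sect:examples}

Our first example gives the direct hardness proof requested in~\cite[Example~4.5]{BG20}.

\begin{expl}
Let $\bB_1\ceq(\Q;\prec)$, where $\prec$ is a second symbol for the usual strict order, and let $\bB_2\ceq(\Q;\neq,<,R_{\mi})$, where $R_{\mi}(x,y,z)$ holds if $x\geq y$ or $x>z$. Both structures are transitive and have no algebraicity, and both CSPs are in P~\cite{BK10}. Put
\begin{align*}
\phi(x,y,u,v)&\ceq x\prec v\wedge u\prec y,\\
\psi(x,y,u,v)&\ceq R_{\mi}(y,x,x)\wedge R_{\mi}(v,u,u)\wedge R_{\mi}(x,y,u)\wedge R_{\mi}(u,v,x).
\end{align*}
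The formula $\phi$ implies $x\neq y\vee u\neq v$ and is satisfied by $(1,1,0,2)$ and $(0,2,1,1)$. The first two conjuncts of $\psi$ say that $x\leq y$ and $u\leq v$. If both inequalities were strict, the other two conjuncts would give $x>u$ and $u>x$. So $\psi$ implies $x=y\vee u=v$, and it is satisfied by $(0,0,1,2)$ and $(1,2,0,0)$. With these two formulas, the instance $\Phi$ from Section~\ref{sect:nec} reduces 3-SAT to the CSP of the generic combination.
\end{expl}

Transitivity was used only to join the three copies of $\psi$ in a clause. The next example shows that Proposition~\ref{prop:hard} fails without it, unless P${}={}$NP.

\begin{expl}
Let $D$ be the disjoint union of two countably infinite sets $D_0$ and $D_1$. Let $\bB_1\ceq(D;\neq,N)$ and $\bB_2\ceq(D;\neq,R)$, each with its own symbol for $\neq$, where
\begin{align*}
N&\ceq\{(x,y,u,v)\mid x\neq y\text{ or }u\neq v\},\\
R&\ceq\{(x,y,u,v)\mid(x=y\in D_1\text{ and }u,v\in D_0)\text{ or }(x,y\in D_0\text{ and }u=v\in D_1)\}.
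\end{align*}
Both structures are first-order definable in $(D;D_1)$, so they are $\omega$-categorical and have no algebraicity. The relation $N$ prevents crosses, and $R$ violates convexity. Every permutation of $D$ is an automorphism of $\bB_1$, so the structure $\bB$ on $D$ with all four relations is the generic combination.

Nevertheless, $\Csp(\bB)$ reduces to 2-SAT. Given an instance, eliminate its equalities, and form the graph on its variables with edges $xy$ and $uv$ for each constraint $R(x,y,u,v)$. A solution maps each connected component $K$ either to a single point of $D_1$ or into $D_0$. Introduce a propositional variable $X_K$ for the first alternative. Let $e(x,y)$ be `true' if $x$ and $y$ are the same variable, $X_K$ if they are distinct variables of the same component $K$, and `false' otherwise. Translate
\begin{itemize}
\item $x\neq y$ to $\neg e(x,y)$,
\item $N(x,y,u,v)$ to $\neg e(x,y)\vee\neg e(u,v)$, and
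\item $R(x,y,u,v)$ to $X_K\Leftrightarrow\neg X_L$, where $x\in K$ and $u\in L$.
\end{itemize}
Every solution in $\bB$ yields a satisfying truth assignment, because $e(x,y)$ implies that $x$ and $y$ have the same value. Conversely, given a satisfying truth assignment, map the components $K$ with $X_K$ true to distinct points of $D_1$, and map all other variables injectively into $D_0$. Then $x$ and $y$ have the same value exactly if $e(x,y)$ is true, and all constraints hold.
\end{expl}

\end{document}
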